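\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{ques}[lemm]{Question}
\newtheorem{theo}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Pic}[1]{\mathrm{Pic}(#1)}
\newcommand{\rkPic}[1]{\mathrm{rk\,Pic}(#1)}
\newcommand{\eps}{\varepsilon}

\title[Pseudo-automorphisms in small Picard rank]{Pseudo-automorphisms fixing cubic hypersurfaces on rational varieties of minimal Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge 3$, we show that the smallest Picard rank of a smooth projective rational variety with a pseudo-automorphism of dynamical degree $>1$ is $3$, and that the smallest rank allowing a non-abelian free group of such maps is $4$. Both values are attained by maps fixing pointwise a cubic hypersurface, which can be any smooth cubic surface if $n=3$. For an arbitrary smooth cubic in any dimension, we lower the rank $7$ obtained by Blanc to $6$.

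We also give a $\p^1$-bundle over $\p^1\times\p^1$ with a pseudo-automorphism of dynamical degree $>1$ that preserves no foliation.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\C$. A birational map between smooth projective varieties is a \emph{pseudo-isomorphism} if neither it nor its inverse contracts a divisor, and a \emph{pseudo-automorphism} if moreover its source and target are equal. The pseudo-automorphisms of a rational variety $X$ act linearly on $\Pic{X}$. The \emph{$($first$)$ dynamical degree} $\lambda(\varphi)$ of such a map is the spectral radius of $\varphi^*$. It is also the growth rate of the degrees of the iterates of any Cremona transformation conjugate to $\varphi$ \cite{DS}.

On a rational surface, $\lambda(\varphi)>1$ forces $\rkPic{X}\ge 11$. The higher-dimensional examples of \cite{BK}, \cite{PZ} and \cite{BCK} have large Picard rank too. Blanc \cite{Bla13} found much smaller ones. Starting from $k$ general points of a smooth cubic $Q\subset\p^n$, $n\ge 3$, he obtained a free product of $k$ involutions fixing $Q$ pointwise, on a variety of rank $2k+1$. Its elements have dynamical degree $>1$, except for those conjugate into a subgroup generated by two of the involutions. For $k=3$ this gives, in rank $7$, a free group on two generators whose non-trivial elements all have dynamical degree $>1$. These maps were studied further by Kuznetsova \cite{Kuz22,Kuz26}, who showed that some of them cannot be regularised.

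Blanc and Lamy \cite[Proposition~C]{BL} later constructed a pseudo-automorphism with $\lambda>1$ on a smooth threefold of rank $3$, and observed that no smaller rank is possible. Their threefold is birational to a smooth cubic threefold, so it is not rational \cite{CG}, and their map preserves a pencil of anticanonical surfaces. For rational varieties, we know of no earlier improvement on the value $7$.

This article determines the minimal ranks for rational varieties in all dimensions. We begin by improving the construction of \cite{Bla13} for every smooth cubic, using the following maps. They are of de Jonqui\`eres type, and are classical in the plane (see \cite{Bla08}).

\begin{defi}\label{Def:g}
Let $Q\subset \p^n$ be a smooth cubic and $p\in Q$. Take coordinates $(x_1:\dots:x_n:y)$ with $p=(0:\dots:0:1)$, so that $Q$ has equation $y^2P_1+yP_2+P_3=0$, where $P_i$ is a form of degree $i$ in $x_1,\dots,x_n$. For forms $a\ne 0$ and $b$ in $x_1,\dots,x_n$, of degrees $d-2$ and $d$, we define $g_{a,b}\in\Bir(\p^n)$ by keeping the $x_i$ and replacing $y$ with
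$$\frac{(b-aP_2)\,y-2aP_3}{2aP_1\,y+b+aP_2}.$$
\end{defi}

The map $\sigma_p=g_{1,0}$ is the involution of Gizatullin \cite{Giz} used in \cite{Bla13}. We use only one of these involutions, and conjugate it by maps $g_{a,b}$ attached to a second point. Each new generator then costs one blow-up instead of two, and no element of infinite order has dynamical degree $1$.

\begin{theo}\label{Thm:Smooth}
Let $n\ge 3$, $k\ge 2$, and let $Q\subset\p^n$ be any smooth cubic hypersurface. There is a sequence of blow-ups with smooth centres $X\to\p^n$, with
$$\rkPic{X}=k+3,$$
and there are pseudo-automorphisms $\tau_0,\dots,\tau_{k-1}$ of $X$, of order $2$, generating a free product $G=\star_{i=0}^{k-1}\langle\tau_i\rangle$, such that:
\begin{enumerate}
\item $G$ fixes pointwise the strict transform of $Q$;
\item every element of infinite order of $G$ has dynamical degree $>1$.
\end{enumerate}
\end{theo}

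We call a group of pseudo-automorphisms \emph{purely hyperbolic} if all its non-trivial elements have dynamical degree $>1$.

\begin{coro}\label{Coro:6}
For $n\ge 3$, every smooth cubic of $\p^n$ is fixed pointwise by a purely hyperbolic free group on two generators, acting by pseudo-automorphisms on a smooth blow-up of $\p^n$ of Picard rank $6$.
\end{coro}

To go further we allow other birational models. A \emph{model} of $(\p^n,Q)$ is a pair $(X,S)$, with $X$ smooth and projective, together with a birational map $\p^n\dasharrow X$ which is a local isomorphism at the generic point of $Q$ and sends $Q$ to the prime divisor $S$. We say that $Q$ is \emph{rectifiable} if $\p^n$ with a hyperplane is a model of $(\p^n,Q)$. All smooth cubic surfaces are rectifiable. So are all irreducible cubics with a double point, and the Fermat cubic when $n$ is odd (Lemma~\ref{Lem:Rect}).

\begin{theo}\label{Thm:Min}
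Let $n\ge 3$ and let $Q\subset\p^n$ be a rectifiable hypersurface.
\begin{enumerate}
\item There is a model $(X,S)$ of $(\p^n,Q)$ with $\rkPic{X}=3$, and a pseudo-automorphism of $X$ of dynamical degree $>1$ fixing $S$ pointwise. The variety $X$ is a $\p^{n-2}$-bundle over $\p^1\times\p^1$.
\item There is a model $(X,S)$ of $(\p^n,Q)$ with $\rkPic{X}=4$, and a purely hyperbolic free group on two generators of pseudo-automorphisms of $X$ fixing $S$ pointwise.
\item The ranks $3$ and $4$ are minimal among all smooth projective rational varieties, even if no hypersurface is required to be fixed.
\end{enumerate}
\end{theo}

Bedford, Cantat and Kim \cite{BCK} gave pseudo-automorphisms without invariant foliation on rational threefolds of rank at least $13$. This behaviour already occurs in the minimal rank.

\begin{theo}\label{Thm:Fol}
For $n=3$, the map in Theorem~$\ref{Thm:Min}(1)$ can be chosen so that none of its non-trivial iterates preserves a $($singular$)$ foliation of dimension $1$ or $2$. In particular, it preserves no rational fibration over a curve or a surface.
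\end{theo}

Theorem~\ref{Thm:Smooth} and its corollary are proved in Section~\ref{Sec:g}. Section~\ref{Sec:4} contains parts (2) and (3) of Theorem~\ref{Thm:Min}, and Section~\ref{Sec:3} contains part (1) and Theorem~\ref{Thm:Fol}.

\begin{rema}
Blanc \cite{Bla13} asks for the minimal rank of a smooth rational threefold with an automorphism of dynamical degree $>1$. Theorem~$\ref{Thm:Min}$ settles the corresponding problem for pseudo-automorphisms. We do not treat the biregular one.
\end{rema}

Our results also leave the following open.

\begin{ques}
For a general cubic of $\p^n$, $n\ge 4$, is the least rank of a model with a free group as in Corollary~$\ref{Coro:6}$ equal to $4$, $5$ or $6$?
\end{ques}

\section{The maps $g_{a,b}$ and the free products that they produce}\label{Sec:g}

\subsection{A criterion for free products}
The next lemma is a ping-pong argument of the same kind as the one in \cite{Bla13}.

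\begin{lemm}\label{Lem:Ping}
Let $\tau_1,\dots,\tau_k$, $k\ge2$, be involutive pseudo-automorphisms of a smooth projective rational variety $X$. Suppose that there are linearly independent classes $\eps_1,\dots,\eps_k\in\Pic{X}$ such that
$$\tau_i^*\eps_i=-\eps_i,\qquad \tau_i^*\eps_j=\eps_j+c_{ij}\eps_i\ \text{ with }c_{ij}\ge 3\quad (i\ne j).$$
Then the $\tau_i$ generate the free product of the groups $\langle\tau_i\rangle$, and each element of infinite order has dynamical degree $>1$. The words of even length form a purely hyperbolic free group on $k-1$ generators.
\end{lemm}
\begin{proof}
Let $C_j$ be the set of non-zero classes $\sum m_l\eps_l$ with $0\le m_l\le m_j$ for all $l$. If $i\ne j$, applying $\tau_i^*$ to such a class only changes $m_i$, which becomes
$$-m_i+\sum_{l\ne i}c_{il}m_l\ge 2m_j.$$
So $\tau_i^*$ sends $C_j$ into $C_i$, and at least doubles the largest coordinate. Hence a cyclically reduced word of length $r\ge 2$ has spectral radius at least $2^r$. Every non-empty reduced word is conjugate to such a word or to a generator, which proves the first assertion. In the free product, the even words are freely generated by $\tau_1\tau_2,\dots,\tau_1\tau_k$, and this gives the second.
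\end{proof}

\subsection{Lifting the maps $g_{a,b}$}
We keep the notation of Definition~\ref{Def:g}, with $n\ge 3$ and $p\in Q$ general. Let $Y_p$ be the blow-up of $\p^n$ at $p$, with exceptional divisor $E$, and let $H$ be the pull-back of the hyperplane class. The class $D=H-E$ defines a $\p^1$-bundle $Y_p\to\p^{n-1}$. The strict transform $Q_p$ of $Q$ is smooth, and has degree $2$ over $\p^{n-1}$. Put
$$J=\begin{pmatrix}-P_2&-2P_3\\ 2P_1&P_2\end{pmatrix},\qquad \Delta=P_2^2-4P_1P_3,\qquad\text{so that } J^2=\Delta I.$$
On the fibres, with homogeneous coordinate vector $v=(y:1)$, the map $g_{a,b}$ has matrix $bI+aJ$, of determinant $\delta=b^2-a^2\Delta$. Its inverse has matrix $bI-aJ$.

The equation of $Q_p$ is $v\wedge Jv=0$. On $Q_p$ we thus have $Jv=wv$, where $w=2P_1y+P_2$ is a section of $\OO_{Q_p}(2D)$ with $w^2=\Delta$. In particular $g_{a,b}$ fixes $Q_p$ pointwise. We define divisors of $Q_p$ by
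$$Z^{\pm}=\{b\pm aw=0\}.$$
We only use two cases: $(a,b)=(1,0)$, where $d=2$ and $Z^+=Z^-$, and $(a,b)$ general with $d=3$, where $Z^+\neq Z^-$.

\begin{lemm}\label{Lem:Z}
In both cases, $Z^+$ and $Z^-$ are smooth and irreducible, and the hypersurface $\{\delta=0\}\subset\p^{n-1}$ is reduced and irreducible.
\end{lemm}
\begin{proof}
The scheme $L=\{P_1=P_2=P_3=0\}\subset\p^{n-1}$ parametrises the lines of $Q$ through $p$. As $p$ is general, these lines are free, so $L$ is empty or smooth of codimension $3$ \cite[II.3]{Kol}. Away from $L$, the map $Q_p\to\p^{n-1}$ is the finite double cover $w^2=\Delta$. The preimage of $L$ contains no divisor of $Q_p$.

Let $(a,b)=(1,0)$. Away from $L$, the divisor $Z^+$ is the ramification divisor of a double cover between smooth varieties, so it is smooth. Inside $Y_p$ it is defined by $Jv=0$. At a point over $L$, the differentials of these two equations are independent, because $dP_1,dP_2,dP_3$ are independent and $v\neq0$. So $Z^+$ is smooth. It is nef and big on $Q_p$, hence connected. Its image is the branch divisor $\{\Delta=0\}$, which is reduced since $Q_p$ is smooth.

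If $d=3$, the sections $b+aw$ form a linear system containing the pull-backs of all cubics of $\p^{n-1}$. It has no base-point and is not composed with a pencil, so Bertini's theorems apply to $Z^\pm$. The pull-back of $\{\delta=0\}$ is the reduced divisor $Z^++Z^-$, whose two components are exchanged by $w\mapsto -w$. The last assertion follows.
\end{proof}

\begin{prop}\label{Prop:Lift}
Let $Y^\pm$ be the blow-up of $Y_p$ along $Z^\pm$, with exceptional divisor $F^\pm$. In both cases, $g=g_{a,b}$ lifts to a pseudo-isomorphism $Y^+\dasharrow Y^-$, which is an isomorphism over $\{\delta\ne0\}$. Writing $\nu^\pm=dD-F^\pm$, we have
$$g^*D=D,\qquad g^*\nu^-=-\nu^+,\qquad g^*H=H+\nu^+.$$
\end{prop}
\begin{proof}
The matrix of $g$ is invertible where $\delta\neq 0$. By Lemma~\ref{Lem:Z}, exactly two prime divisors of $Y^\pm$ lie over $\{\delta=0\}$: the divisor $F^\pm$, and another one, of class $2dD-F^\pm$.

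In the local ring of $\p^{n-1}$ at the generic point of $\{\delta=0\}$, the element $\delta$ is a uniformiser. The matrix $bI+aJ$ is therefore equivalent to $\mathrm{diag}(1,\delta)$ over this ring. So $g$ is there the elementary transformation centred at the kernel of $bI+aJ$ modulo $\delta$, and this kernel is $Z^+$. Likewise $g^{-1}$ is centred at $Z^-$. Thus $g$ matches the two divisors of $Y^+$ with the two divisors of $Y^-$, and $g^*F^-=2dD-F^+$.

Since $g$ acts trivially on $\p^{n-1}$, this gives the first two formulas. The third follows because $g$ preserves the canonical class $-2H-(n-1)D+F^\pm$.
\end{proof}

\subsection{The groups}
\begin{proof}[Proof of Theorem~$\ref{Thm:Smooth}$]
Take two general points $p,p'\in Q$. Let $g_0=\sigma_{p'}$, and let $g_1,\dots,g_{k-1}$ be general maps $g_{a,b}$ with $d=3$, attached to $p$. By generality, the determinant $\delta$ of $g_0$ does not vanish at $p$, and those of $g_1,\dots,g_{k-1}$ do not vanish at $p'$.

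Let $Y$ be the blow-up of $\p^n$ at $p$ and $p'$, with exceptional divisors $E,E'$, and let $\tilde Q\subset Y$ be the strict transform of $Q$. Lemma~\ref{Lem:Z} gives pairwise distinct smooth prime divisors $Z_0,Z_1^\pm,\dots,Z_{k-1}^\pm$ of $\tilde Q$. We obtain $X$ from $Y$ by blowing up $Z_0,Z_1^+,\dots,Z_{k-1}^+$ in turn. None of these blow-ups changes $\tilde Q$, so every centre is smooth and irreducible. Hence $X$ is smooth, and $\Pic{X}$ has basis $H,E,E',F_0,\dots,F_{k-1}$, where the $F_j$ are the new exceptional divisors. For $i\ge1$, we define $X_i$ in the same way, with $Z_i^-$ in place of $Z_i^+$. We identify $\Pic{X_i}$ with $\Pic{X}$ by means of these bases.

The valuation of an exceptional divisor depends only on the generic point of its centre. So, up to pseudo-isomorphism, we may first make the two blow-ups that Proposition~\ref{Prop:Lift} requires for $g_i$, and make the others afterwards. At the generic point of each of the other centres, $g_i$ is a local isomorphism, and it fixes this centre pointwise. Consequently $g_i\colon X\dasharrow X_i$ is a pseudo-isomorphism for $i\ge1$, and $g_0$ is a pseudo-automorphism of $X$ and of every $X_i$. The formulas of Proposition~\ref{Prop:Lift} remain valid, and the other exceptional classes are fixed. The involutions
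$$\tau_0=g_0,\qquad \tau_i=g_i^{-1}g_0g_i\quad(1\le i\le k-1)$$
are therefore pseudo-automorphisms of $X$, and they fix the strict transform of $Q$ pointwise.

Put $\nu_0=2(H-E')-F_0$, and $\nu_i=3(H-E)-F_i$ for $i\ge1$. The map $r_i=g_i^*$ is an involution of $\Pic{X}$ with $r_i\nu_i=-\nu_i$, and for distinct $i,j\ge 1$ we have
$$r_0\nu_i=\nu_i+3\nu_0,\qquad r_i\nu_0=\nu_0+2\nu_i,\qquad r_i\nu_j=\nu_j.$$
The classes $\eps_0=\nu_0$ and $\eps_i=r_i\nu_0=\nu_0+2\nu_i$ are linearly independent. We have $\tau_0^*=r_0$, and $\tau_i^*=r_ir_0r_i$ for $i\ge1$. Hence $\tau_i^*\eps_i=-\eps_i$ for all $i$, and for distinct $i,j\ge 1$
$$\tau_0^*\eps_i=\eps_i+4\eps_0,\qquad \tau_i^*\eps_0=\eps_0+4\eps_i,\qquad\tau_i^*\eps_j=\eps_j+10\eps_i.$$
Lemma~\ref{Lem:Ping} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{Coro:6}$]
Take $k=3$ and the subgroup of words of even length.
\end{proof}

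\section{The lower bounds and the free groups in rank $4$}\label{Sec:4}

\subsection{The lower bounds}
\begin{proof}[Proof of Theorem~$\ref{Thm:Min}(3)$]
Let $X$ be smooth, projective and rational. The first bound is the observation of \cite{BL}: if $\lambda(\varphi)>1$, then $\varphi^*$ has determinant $\pm1$ and fixes $K_X\neq0$, so it has eigenvalues of modulus $>1$, $=1$ and $<1$.

Suppose now that $\rkPic{X}=3$, and that $G$ is a purely hyperbolic non-abelian free group of pseudo-automorphisms. It preserves the pseudo-effective cone $C\subset\Pic{X}_\R$. This cone is closed, has non-empty interior, contains no line, and does not contain $K_X$. If $-K_X$ were in the interior of $C$, then $\{L\mid -K_X\pm L\in C\}$ would be a compact $G$-invariant neighbourhood of $0$, and all dynamical degrees would be $1$.

So the line $\R K_X$ misses the interior of $C$. The image of this interior in the plane $\Pic{X}_\R/\R K_X$ is then an open convex cone that does not contain $0$. Its boundary consists of two half-lines, which $G$ permutes. A subgroup of index at most $2$ in $G$ thus preserves a complete flag of $\Pic{X}_\R$. This subgroup contains a non-trivial commutator, which acts unipotently and so has dynamical degree $1$, a contradiction.
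\end{proof}

\subsection{Rectifiable cubics}
By definition, it is enough to prove parts (1) and (2) of Theorem~\ref{Thm:Min} when $Q$ is a hyperplane. The following classical facts show that they apply to cubics.

\begin{lemm}\label{Lem:Rect}
An irreducible cubic $Q\subset\p^n$ is rectifiable if it has a point of multiplicity $2$, or if it is smooth, $n=2r+1$, and it contains two disjoint linear spaces of dimension $r$.
\end{lemm}
\begin{proof}
Blow up the point, or the two linear spaces. The result is a $\p^1$-bundle over $\p^{n-1}$, or over $\p^r\times\p^r$, and the strict transform of $Q$ has degree $1$ on the fibres. Over a dense open subset of the base, we can trivialise the bundle so that $Q$ becomes the zero section.
\end{proof}

The second case covers all smooth cubic surfaces, and the Fermat cubic for odd~$n$.

\subsection{The construction}
We use a linear family of surfaces of degree $(2,2,2)$ in $W=(\p^1)^3$. The three covering involutions of these Wehler surfaces, and their action on divisor classes, are well known (see \cite{CO}). We choose the family so that the involutions satisfy extra relations along one divisor.

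\begin{proof}[Proof of Theorem~$\ref{Thm:Min}(2)$]
Let $x=x_0/x_1$, $y$, $z$ be affine coordinates on $W$. For forms $G_0,\dots,G_{n-2}$ of degree $(2,2,2)$, put
$$X=\{t_0G_0+\dots+t_{n-2}G_{n-2}=0\}\subset W\times\p^{n-2},\qquad S=X\cap\{t_0=0\}.$$
For $i\ge 1$ we take $G_i$ even in $x$, that is, of the form $x_0^2A_i+x_1^2C_i$. If $n\ge4$ we take them general with this property. If $n=3$ we take for $G_1$ the homogenisation of
$$x^2(y-z)+yz(y+z)+1,$$
which is also the affine equation of a smooth cubic surface of $\p^3$. Finally we take $G_0$ general.

\emph{The pair $(X,S)$.} If $n\ge 4$, then $S$ is a general member of an ample base-point-free linear system on $W\times\p^{n-3}$, so it is smooth and irreducible. If $n=3$, the curve $A_1=0$ is the union of $y=\infty$, $z=\infty$ and $y=z$, and is singular only at $(\infty,\infty)$. The curve $C_1=0$ is reduced, irreducible, and smooth at this point. It follows that $S\simeq\{G_1=0\}$ is irreducible with finitely many singular points, and $G_0$ vanishes at none of them.

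In all cases $X$ is therefore smooth along $S$, and it is smooth elsewhere by Bertini's theorem. By Lefschetz's theorem, $\Pic{X}$ has a basis $h_1,h_2,h_3,h$ coming from the four factors.

If $n\ge4$, the generic fibre of $X\to W$ is a projective space, in which $S$ cuts out a hyperplane. If $n=3$, the map $X\to W$ is birational and is a local isomorphism at the generic point of $S$, so $(X,S)$ is a model of $\p^3$ with a smooth cubic surface. Using Lemma~\ref{Lem:Rect} in this last case, we find that $(X,S)$ is always a model of $\p^n$ with a hyperplane.

\emph{The involutions.} Forgetting the $i$-th factor of $W$ gives a map $X\to(\p^1)^2\times\p^{n-2}$. It is a finite double cover outside the set $T_i$ where the three coefficients of the equation, viewed as a quadratic form on that factor, vanish. The set $T_i$ has codimension $\ge3$. Indeed, this holds where $t_0\ne0$ because $G_0$ is general, and $T_i$ contains no divisor of $\{t_0=0\}$ because the equation of $S$ is irreducible. The preimage of $T_i$ thus has codimension $\ge 2$ in $X$, and the covering involution $s_i$ is a pseudo-automorphism.

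The zero divisor of the coefficient of $x_0^2$ pulls back to the sum of $\{x=\infty\}$ and of its image by $s_1$, and similarly for the other factors. For $\{i,j,l\}=\{1,2,3\}$, we find that $s_i^*$ fixes $h,h_j,h_l$, and that
$$s_i^*h_i=h_i+e_i,\qquad\text{where } e_i=h+2h_j+2h_l-2h_i.$$
The $e_i$ are linearly independent. Define a bilinear form on their span by $(e_i,e_i)=-1$ and $(e_i,e_j)=1$ for $i\neq j$. On this span, $s_i^*$ is the reflection $e\mapsto e+2(e,e_i)e_i$.

\emph{The group.} The involutions
$$\tau_1=s_1,\qquad\tau_2=s_2s_3s_1s_3s_2,\qquad\tau_3=s_3s_2s_1s_2s_3$$
act as the reflections in the linearly independent vectors
$$\eps_1=e_1,\qquad \eps_2=e_1+6e_2+2e_3,\qquad\eps_3=e_1+2e_2+6e_3.$$
We have $(\eps_i,\eps_i)=-1$, $(\eps_1,\eps_2)=(\eps_1,\eps_3)=7$ and $(\eps_2,\eps_3)=31$. By Lemma~\ref{Lem:Ping}, the elements $\tau_1\tau_2$ and $\tau_1\tau_3$ freely generate a purely hyperbolic group.

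Each $s_i$ preserves $S$, and $s_1$ acts on it by $x\mapsto-x$. This automorphism of $S$ descends to the bases of the two other double covers, so it commutes with $s_2|_S$ and $s_3|_S$. Hence $\tau_1,\tau_2,\tau_3$ have the same restriction to $S$, and $\tau_1\tau_2$ and $\tau_1\tau_3$ fix $S$ pointwise.
\end{proof}

\section{The example of rank $3$}\label{Sec:3}
In this section $B=\p^1\times\p^1$, with affine coordinates $x,y$. We construct a $\p^1$-bundle over $B$ whose restriction to a general line of either ruling is $\p^1\times\p^1$, and on which the exchange of the two factors is a pseudo-automorphism.

\subsection{Describing $\p^1$-bundles by valuations}
Let $M$ be a purely transcendental extension of $\C(B)$ of transcendence degree $1$. Given an irreducible curve $\gamma\subset B$ and a generator $z$ of $M$ over $\C(B)$, we write $[\gamma,z]$ for the valuation of $M$ that sends $\sum f_iz^i$ to $\min_i\mathrm{ord}_\gamma(f_i)$. It does not change if $z$ is transformed by an element of $\PGL_2(\OO_\gamma)$, where $\OO_\gamma$ is the local ring of $B$ at the generic point of $\gamma$.

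Choose a generator $z_\gamma$ for each $\gamma$, the same one for all but finitely many $\gamma$. This choice gives an $\OO_\gamma$-lattice in $\C(B)^2$ for each $\gamma$, almost always the standard one. These lattices define a reflexive sheaf of rank $2$, which is locally free because $B$ is a smooth surface. Its projectivisation is a $\p^1$-bundle $\pi\colon X\to B$ with function field $M$, in which the divisor $\pi^{-1}(\gamma)$ has valuation $[\gamma,z_\gamma]$. By normality, a generator that is $\PGL_2(\OO_\gamma)$-equivalent to $z_\gamma$ for all $\gamma$ through a point of $B$ trivialises $X$ near this point.

\subsection{The threefold and its two involutions}\label{Sec:Threefold}
Fix $m\ge3$ and non-zero numbers $c_1,\dots,c_m$ with $\sum c_j=0$. Fix also monic quadratic polynomials $a_j(x)$ and $b_j(y)$, for $j=1,\dots,m$, such that $\prod a_j$ and $\prod b_j$ have simple roots. Put $A_j=a_j'/a_j$, $B_j=b_j'/b_j$ and
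$$\alpha(x)=2\sum c_jA_j(x),\qquad \beta(y)=2\sum c_jB_j(y),\qquad R=\sum c_jA_j(x)B_j(y).$$
The form $\alpha\,dx$ has $2m$ simple poles, and is regular at infinity since $\sum c_j=0$. So it has $2m-2$ zeros on $\p^1$, counted with multiplicity. The same holds for $\beta\,dy$.

Let $M=\C(x,y,u)=\C(x,y,v)$, where $u$ and $v$ are related by
\begin{equation}\label{Eq:Rel}
\frac{\alpha(x)}{y-v}+\frac{\beta(y)}{x-u}=R(x,y).
\end{equation}
We define $\pi\colon X\to B$ by taking $z_\gamma=u$ if $\gamma$ is a line $x=\mathrm{const}$, and $z_\gamma=v$ otherwise. If $\gamma$ belongs to neither ruling, then $\alpha,\beta$ are units of $\OO_\gamma$ and $R\in\OO_\gamma$, so $[\gamma,u]=[\gamma,v]$. The definition of $X$ is therefore symmetric in $(x,u)$ and $(y,v)$.

Let $S\subset X$ be the closure of the rational section $v=y$. By (\ref{Eq:Rel}), this is also the section $u=x$. Let $F_1,F_2$ be the classes of the fibres of $x,y\colon X\to\p^1$. Then $(S,F_1,F_2)$ is a basis of $\Pic{X}$. We consider the birational involutions
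$$\sigma_1\colon(x,y,v)\mapsto(x,v,y),\qquad\sigma_2\colon(x,y,u)\mapsto(u,y,x).$$
Both fix $S$ pointwise, and act by $-1$ on its normal bundle at its generic point.

\begin{prop}\label{Prop:Sigma}
The maps $\sigma_1,\sigma_2$ are pseudo-automorphisms of $X$. For $\{i,j\}=\{1,2\}$, the map $\sigma_i^*$ fixes $S$ and $F_i$, and
$$\sigma_i^*F_j=S+(2m-2)F_i-F_j.$$
\end{prop}
\begin{proof}
By symmetry we only treat $\sigma_1$. The generic fibre of $x\colon X\to\p^1$ is $\p^1\times\p^1$, with coordinates $y,v$, and $\sigma_1$ is an automorphism of it. So $\sigma_1$ permutes the prime divisors that dominate the $x$-line. It remains to show that it preserves the valuation $[\gamma,u]$ for each line $\gamma=\{x=x_0\}$.

Put $t=x-x_0$, or $t=1/x$ if $x_0=\infty$. We claim that
\begin{equation}\label{Eq:Val}
[\gamma,u]=[\gamma,z],\qquad\text{where } z=\frac{v-\iota(y)}{t^e},
\end{equation}
for some $e\ge0$ and some $\iota\in\PGL_2(\C)$ with $\iota^2=1$. Write $\eta=1/(x-u)$. There are three cases.

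\textbf{1) $x_0$ is finite and is not a pole of $\alpha$.} Here $[\gamma,u]=[\gamma,\eta]$, and $\alpha/(y-v)=R-\beta\eta$ with $R\in\OO_\gamma$. So (\ref{Eq:Val}) holds with $\iota=1$ and $e=\mathrm{ord}_{x_0}(\alpha\,dx)$.

\textbf{2) $x_0=\infty$.} Here $[\gamma,u]=[\gamma,\zeta]$ with $\zeta=1/(t-u^{-1})$, and $\eta=t-t^2\zeta$. Since $R-t\beta=\sum c_j(A_j-2t)B_j$ belongs to $t^2\OO_\gamma$, we get
$$\frac{t^{-2}\alpha}{y-v}\in\beta\zeta+\OO_\gamma.$$
Again (\ref{Eq:Val}) holds with $\iota=1$ and $e=\mathrm{ord}_{x_0}(\alpha\,dx)$.

\textbf{3) $x_0$ is a root of $a_j$.} Take $e=1$ and $\iota(y)=y-2/B_j(y)$. If $b_j=y^2+py+q$, then $\iota(y)=-(py+2q)/(2y+p)$, so $\iota$ is an involution. Solving (\ref{Eq:Rel}) for $v$ gives
$$z=\frac{(2R-\alpha B_j)-2\beta\eta}{B_j\,(tR-t\beta\eta)}.$$
The poles of $2R$ and $\alpha B_j$ along $\gamma$ cancel, so this M\"obius transformation of $\eta$ has coefficients in $\OO_\gamma$. Its determinant $-t\alpha\beta B_j^2$ is a unit. This proves the claim.

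The valuation $[\gamma,z]$ is characterised by the conditions that $t$ has value $1$, and that $y,z$ have value $0$ and algebraically independent residues. Now
$$\sigma_1^*t=t,\qquad\sigma_1^*y=\iota(y)+t^ez,\qquad \sigma_1^*z=\frac{y-\iota(\iota(y)+t^ez)}{t^e}.$$
If $e\ge 1$, the last two functions have residues $\iota(y)$ and $-\iota'(\iota(y))\,z$. If $e=0$, then $\iota=1$ and they are $y+z$ and $-z$. The conditions are preserved in both cases, so the involution $\sigma_1$ is a pseudo-automorphism.

Finally, $y-v$ vanishes to order $e$ along the fibres of cases 1) and 2), and to order $0$ along those of case 3). Its divisor is thus
$$S-\{y=\infty\}-\sigma_1^*\{y=\infty\}+(2m-2\text{ fibres of }x),$$
which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Min}(1)$]
The pseudo-automorphism $f=\sigma_1\sigma_2$ fixes $S$ pointwise. On $\Pic{X}/\mathbb{Z}S$, the map $f^*$ has determinant $1$ and trace $(2m-2)^2-2\ge14$. Hence $\lambda(f)>1$; for $m=3$ we get $\lambda(f)=7+4\sqrt3$. The coordinates $(x,y,v-y)$ show that $(X,S)$ is a model of $\p^3$ with a plane. This settles the case $n=3$.

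For $n\geq4$, put $V=\pi_*\OO_X(S)$, so that $X=\p(V)$ and $\OO_X(1)=\OO_X(S)$. The variety $X_n=\p(V\oplus\OO_B^{n-3})$ is a $\p^{n-2}$-bundle over $B$. Its subbundle $\p(\OO_B^{n-3})$ has codimension $2$, and the complement of this subbundle is the total space of the vector bundle $\OO_X(S)^{\oplus(n-3)}$ over $X$.

Since $f$ preserves the divisor $S$, it lifts canonically to this vector bundle, outside subsets of codimension $\ge2$. We get a pseudo-automorphism of $X_n$, which acts on $\Pic{X_n}\simeq\Pic{X}$ as $f$ does. Over $S$, the lift is given by the action of $f$ on the normal bundle $\OO_X(S)|_S$, which is $(-1)^2=1$. So it fixes pointwise the closure $S_n$ of the preimage of $S$. Trivialising the vector bundle near the generic point of $S$ shows that $(X_n,S_n)$ is a model of $\p^n$ with a hyperplane.
\end{proof}

\subsection{Absence of invariant foliations}
We return to the threefold $X$. For $r\ne0$, the eigenvalue $1$ of $(f^r)^*$ is simple, so the only classes fixed by $f^r$ are the multiples of $S$. In particular $K_X$ is such a multiple, and intersecting with a fibre of $\pi$ gives $K_X=-2S$.

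Let $\Sigma\subset B$ be the set of $4m$ points $\bigcup_j\{a_j(x)=b_j(y)=0\}$.

\begin{lemm}\label{Lem:S}
Near each point of $\Sigma$, the morphism $S\to B$ is the blow-up of this point.
\end{lemm}
\begin{proof}
Let $(x_0,y_0)\in\Sigma$, and put $s=x-x_0$, $t=y-y_0$. Then $R=\rho/(st)$, where $\rho$ is regular and non-zero at $(x_0,y_0)$. Put $\xi=\alpha/(y-v)$ and $\xi'=\beta/(x-u)$, so that $\xi+\xi'=R$, and consider
$$\theta=\frac{s\xi}{t\xi'}=\frac{s\xi}{\rho/s-t\xi}.$$
Let $\gamma\neq\{s=0\}$ be a curve through the point. Then $\theta$ is a M\"obius transform of $\xi$ with coefficients in $\OO_\gamma$ and determinant $\rho$, so it is $\PGL_2(\OO_\gamma)$-equivalent to $v$. By symmetry, $\theta$ is equivalent to $u$ along $\{s=0\}$. Thus $\theta$ trivialises $X$ near the point, and in this trivialisation $S$ has equation $t\theta+s=0$.
\end{proof}

The birational morphism $S\to B$ is an isomorphism outside finitely many fibres. Removing those of them that do not lie over $\Sigma$, we get a smooth surface $S^\circ$. It is the blow-up at $\Sigma$ of the complement of a finite subset of $B$. By adjunction, its normal bundle is
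$$N=\OO_X(S)|_{S^\circ}=K_{S^\circ}^{-1}=\pi^*\OO_B(2,2)\otimes\OO(-E_\Sigma),$$
where $E_\Sigma$ is the exceptional divisor.

We now fix the parameters. A general pencil of curves of bidegree $(4,4)$ on $B$ has $32$ distinct base-points, none at infinity. No two of them lie on a line of either ruling: such pairs of points form a family of dimension $3$, and each pair imposes $4$ conditions on the pencil. We split the base-points into $m=16$ pairs. We take for the roots of $a_j$ the $x$-coordinates of the $j$-th pair, and for the roots of $b_j$ its $y$-coordinates.

Then $\Sigma$ contains the $32$ base-points. Intersecting with a general member of the pencil, we see that a non-zero form of bidegree $(d_1,d_2)$ with multiplicity $\ge\mu$ at every point of $\Sigma$ satisfies
\begin{equation}\label{Eq:Mult}
d_1+d_2\ge 8\mu.
\end{equation}

\begin{lemm}\label{Lem:Van}
We have $H^0(S^\circ,N^i)=0$ for $i\ge1$, and $H^0(S^\circ,\Omega^1_{S^\circ}\otimes N^i)=0$ for $i\ge0$.
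\end{lemm}
\begin{proof}
Sections of vector bundles on $B$ extend across finite sets. So a section of $N^i$ is a form of bidegree $(2i,2i)$ with multiplicity $\ge i$ along $\Sigma$, and it is zero by (\ref{Eq:Mult}).

Consider now a section of $\Omega^1_{S^\circ}\otimes N^i$. If $i=0$, it gives a regular $1$-form on $B$, so it is zero. If $i=1$, it gives a vector field on $B$ vanishing on $\Sigma$. This field is zero, since $x$ and $y$ each take more than two values on $\Sigma$.

If $i\ge2$, the section is $P\,dx+P'\,dy$, where $P,P'$ have bidegrees $(2i-2,2i)$ and $(2i,2i-2)$, and its pull-back vanishes to order $\geq i$ along $E_\Sigma$. In the chart $t=sw$ of the blow-up of a point of $\Sigma$, this pull-back is $(P+wP')\,ds+sP'\,dw$. So $P$ and $P'$ have multiplicity $\ge i-1$ along $\Sigma$. As $4i-2<8(i-1)$, both are zero by (\ref{Eq:Mult}).
\end{proof}

\begin{prop}\label{Prop:Forms}
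For $q\in\{1,2\}$ and $l\in\mathbb{Z}$, we have $H^0(X,\Omega^q_X(lS))=0$.
\end{prop}
\begin{proof}
Otherwise, take a non-zero section $\omega$ with $l$ minimal. Then $l\ge1$ because $X$ is rational, and $\omega$ restricts to a non-zero section of $\Omega^q_X(lS)|_{S^\circ}$. The conormal sequence and the equality $K_{S^\circ}=N^{-1}$ give exact sequences
$$0\to N^{l-1}\to\Omega^1_X(lS)|_{S^\circ}\to\Omega^1_{S^\circ}\otimes N^l\to0,$$
$$0\to \Omega^1_{S^\circ}\otimes N^{l-1}\to\Omega^2_X(lS)|_{S^\circ}\to N^{l-1}\to0.$$
By Lemma~\ref{Lem:Van}, we must have $l=1$, and $\omega$ determines a non-zero section of $N^0=\OO_{S^\circ}$. This section is constant.

If $q=1$, then $\omega$ has a logarithmic pole along $S$, with non-zero residue. On a general fibre of $\pi$, it gives a $1$-form on $\p^1$ with exactly one pole, which is simple. This is impossible.

If $q=2$, then $\omega$ vanishes nowhere on $S^\circ$. Let $\ell\subset S^\circ$ be the fibre of $\pi$ over a point of $\Sigma$. We have $\Omega^1_X|_\ell\simeq\OO^{\oplus2}\oplus\OO(-2)$ and $S\cdot\ell=1$, so
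$$\Omega^2_X(S)|_\ell\simeq\OO(1)\oplus\OO(-1)^{\oplus2}.$$
Every section of this bundle has a zero, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Fol}$]
We take $f$ with the above parameters. In the spirit of \cite{BCK}, we use the fact that $f$ has only one line of invariant classes. A foliation of codimension $q\in\{1,2\}$ determines a saturated subsheaf $L\subset\Omega^q_X$ of rank one, the determinant of its conormal sheaf, and $L$ is invertible since $X$ is smooth. If $f^r$ preserves the foliation for some $r\ne 0$, then $(f^r)^*L\simeq L$, because $f^r$ is an isomorphism in codimension $1$. Hence $L\simeq\OO_X(-lS)$ for some $l$, contradicting Proposition~\ref{Prop:Forms}. An invariant rational fibration over a curve or a surface would give an invariant foliation, so there is none.
\end{proof}

\end{document}
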